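# When Palatini Gravities and General Relativity Are Macroscopically Indistinguishable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palatini gravities are known to mimic General Relativity on large scales when matter consists of well separated particles in a weak field. We remove these restrictions and show where the equivalence ends. Our main result is an inequality, valid in every Ricci-based theory and in any macroscopic geometry, which bounds the coarse-grained pressure in terms of the vacuum fraction, the anisotropic stress and the momentum density. The Palatini potential does not enter the bound. Cold fluid matter containing *any* positive fraction of vacuum therefore gravitates exactly as dust, however its parts are connected. For small isolated bodies with arbitrary internal dynamics and relativistic velocities, we show that the macroscopic limit is the Einstein–Vlasov system. Finally, we construct exact $f(\mathcal R)$ solutions which show that the coefficient of the anisotropic stress is optimal at every vacuum fraction, and that dilution alone does not imply agreement with General Relativity.

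---

Any proposed replacement for General Relativity (GR) must explain how its field equations pass from microscopic to astronomical scales. The question is acute in Palatini theories, whose equations depend nonlinearly on the local energy-momentum tensor. As Flanagan noticed [1], inserting a smoothed matter distribution into such equations need not give the smoothed geometry.

Li, Mota and Shaw [2] argued that correct averaging returns GR with a cosmological constant. They treated static spherical particles moving slowly in a weak field. Their longer paper [3] allows more general bodies, but still requires wide separations and a weak field between them. The agreement was later checked for binaries and separated fluid bodies at first post-Newtonian order [4, 5]. Related work examines the fluid approximation in Born–Infeld gravity [6] and the von Laue condition for individual particles in $R+F(T)$ gravity [7, 8]. These arguments all concern separate bodies. They do not tell us whether the agreement is due to the bodies being isolated, to their being dilute, or simply to the presence of vacuum.

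In this *Letter* we answer that question. For cold fluids the presence of vacuum is enough. For matter with arbitrary stresses isolation is enough, and dilution is not. We make no expansion in the macroscopic gravitational field and assume no symmetry or energy condition.

Let $\bar g_{\mu\nu}$ be the matter metric and $g_{\mu\nu}$ the metric of the independent connection. In any theory built from $\bar g_{\mu\nu}$ and the symmetric Ricci tensor, the field equations take the form [3, 9]

$$
G^\mu{}_\nu(g)+\Lambda\delta^\mu{}_\nu=\kappa S^\mu{}_\nu,\qquad S^\mu{}_\nu=Q^{-1}\mathcal T^\mu{}_\nu-U\delta^\mu{}_\nu . \tag{1}
$$

Here $\kappa=8\pi G$, and $Q>0$ and $U$ are algebraic functions of the matter tensor $\mathcal T^\mu{}_\nu$. We stay on one branch of these functions and choose $\Lambda$ so that $U=0$ in vacuum. For $f(\mathcal R)$ theories, with $\Phi=\mathcal R$ and $F=f'(\Phi)$,

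$$
g_{\mu\nu}=F\bar g_{\mu\nu},\quad \kappa\mathcal T=F\Phi-2f,\quad Q=F^2,\quad \kappa U=\frac{F\Phi-f}{2F^2}-\Lambda . \tag{2}
$$

Differentiation gives $dU/d\Phi=-\mathcal Tf''/2F^3$. This identity makes the Bianchi identity $\nabla_\mu S^\mu{}_\nu=0$ equivalent to the conservation of $\mathcal T^\mu{}_\nu$ with respect to $\bar g$.

We define coarse-graining by weak limits, in the manner of Green and Wald [10]. Consider solutions $(g_n,S_n)$ of Eq. (1) with increasingly fine structure. We assume throughout that

$$
g_n\to g\ \text{ uniformly},\qquad \partial g_n\to\partial g\ \text{ in }L^2, \tag{3}
$$

where $g$ is Lorentzian and each metric has Lipschitz first derivatives. Jumps in the density are thus allowed. The second condition excludes a finite energy density in short gravitational waves, which would add a radiation term in GR as well. We write $\langle X\rangle$ for the weak limit of $X_n$, passing to a subsequence when necessary.

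The Einstein tensor is the divergence of a term linear in $\partial g_n$, plus terms quadratic in $\partial g_n$, with coefficients smooth in $g_n$. It therefore converges as a distribution [11], and

$$
G^{\mu\nu}(g)+\Lambda g^{\mu\nu}=\kappa\langle S^{\mu\nu}\rangle . \tag{4}
$$

We use the connection metric because it is a constant multiple of $\bar g$ in vacuum, and in $f(\mathcal R)$ theories has the same light cones everywhere. The averaging problem is now to determine $\langle S^{\mu\nu}\rangle$.

We begin with matter of arbitrary shape and connectivity. Suppose that $S_n$ and $\partial g_n$ are bounded uniformly in $n$. Choose a smooth unit timelike field $u^\mu$ and write

$$
S_n^{\mu\nu}=E_nu^\mu u^\nu+2m_n^{(\mu}u^{\nu)}+P_n(g^{\mu\nu}+u^\mu u^\nu)+\pi_n^{\mu\nu},
$$

where $m_n$ and $\pi_n$ are orthogonal to $u$ and $\pi_n$ is trace-free. In the limit it is immaterial whether $g$ or $g_n$ is used for these projections. The potential $U$ contributes to $E_n$ and $P_n$ but not to $m_n$ or $\pi_n$, which are the momentum density and anisotropic stress of the matter divided by $Q$.

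To follow a chosen part of the microstructure we use a *marker*. This is a sequence of currents $J_n^\mu=\chi_nu^\mu+j_n^\mu$, with $j_n$ orthogonal to $u$, such that $J_n$ and its distributional divergence are uniformly bounded. We measure fluctuations by $\sigma(X)^2=\langle|X|^2\rangle-|\langle X\rangle|^2$.

Our first result is that *for every marker, at almost every point,*

$$
\big|\langle\chi P\rangle-\langle\chi\rangle\langle P\rangle\big|\le\sqrt{\tfrac23}\,\sigma(\chi)\,\sigma(\pi)+\sigma(m)\,\sigma(j). \tag{5}
$$

The proof uses the div-curl argument of Murat and Tartar [12]. Fix a point, and take linear coordinates in which $g_{\mu\nu}=\eta_{\mu\nu}$ and $u=\partial_0$ there. Let $\psi$ be a fixed bump function rescaled to a ball of radius $\ell$ about the point, and set

$$
\tilde S=\psi\,(S_n-\langle S\rangle),\qquad \tilde J=\psi\,(J_n-\langle J\rangle).
$$

These fields are bounded and tend weakly to zero. At fixed $\ell$ their coordinate divergences are also bounded. For $\tilde S$ this follows from the Bianchi identity and the bound on $\partial g_n$.

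Denote their Fourier transforms at $(\omega,\mathbf k)$ by $\hat S$ and $\hat J$. With $e_i=k_i/|\mathbf k|$, put

$$
\xi_0=\hat J^0,\quad \xi_1=e_i\hat J^i,\quad \zeta_0=e_i\hat S^{i0},\quad \zeta_1=e_ie_j\hat S^{ij}.
$$

Then $r_1=\omega\xi_0+|\mathbf k|\xi_1$ and $r_2=\omega\zeta_0+|\mathbf k|\zeta_1$ are bounded in $L^2$. The combination $Z=\xi_0^*\zeta_1-\xi_1^*\zeta_0$ satisfies

$$
|\mathbf k|Z=\xi_0^*r_2-r_1^*\zeta_0,\qquad \omega Z=r_1^*\zeta_1-\xi_1^*r_2 .
$$

Hence the integral of $|Z|$ over $\omega^2+|\mathbf k|^2>L^2$ is at most $C/L$, uniformly in $n$. In the remaining ball the transforms are bounded and tend to zero pointwise. It follows that $\int|Z|\to0$.

Now $\zeta_1=\frac13\hat S^{ii}+(e_ie_j-\frac13\delta_{ij})\hat S^{ij}_{\rm TF}$, where TF denotes the trace-free part, and the matrix in brackets has norm $\sqrt{2/3}$. The Parseval and Cauchy–Schwarz relations give, with $L^2$ norms,

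$$
\Big|\int\tfrac13\tilde J^0\tilde S^{ii}\Big|\le\sqrt{\tfrac23}\,\|\tilde J^0\|\,\|\tilde S^{ij}_{\rm TF}\|+\|\tilde J^i\|\,\|\tilde S^{i0}\|+o(1).
$$

The coordinate components here differ by $O(\ell)\psi$ from $\psi$ times the fluctuations of $\chi$, $P$, $\pi$, $j$ and $m$. We let $n\to\infty$, divide by $\int\psi^2$, and then let $\ell\to0$. This proves Eq. (5) at every Lebesgue point of the averages.

To apply it, let the marker follow empty space, so that $0\le\chi_n\le1$ and $\chi_n=0$ wherever there is matter. For instance, if the voids are carried by a flow of bounded velocity and expansion, we may take $\chi_n$ to be their indicator function and $j_n$ their flux. Let $\varphi=\langle\chi\rangle$ be the marked vacuum fraction. Since $\chi_nP_n=0$ and $\sigma(\chi)^2\le\varphi(1-\varphi)$, wherever $\varphi>0$ we have

$$
|\langle P\rangle|\le\sqrt{\frac{2(1-\varphi)}{3\varphi}}\;\sigma(\pi)+\frac{\sigma(m)\,\sigma(j)}{\varphi}. \tag{6}
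$$

The static flat-space form of this estimate is known in the mechanics of porous solids, as a Hashin–Shtrikman bound [13, 14]. Its significance here is that the left side contains the Palatini potential, while the right side does not.

In particular, *if $m_n$ and $\pi_n$ tend to zero in $L^2$, then wherever $\varphi>0$*

$$
G^{\mu\nu}(g)+\Lambda g^{\mu\nu}=\kappa\langle E\rangle u^\mu u^\nu . \tag{7}
$$

This is GR with dust and the vacuum value of $\Lambda$. It holds for connected matter, for vacuum fractions as small as we please, and however large $U$ is inside the matter.

Equation (6) also controls the error. Suppose that the voids comove with $u$, and that the rest of space has uniform effective density $E$ and obeys $|\pi|\le\eta E$. Then

$$
|\langle P\rangle|/\langle E\rangle\le\eta\sqrt{2/(3\varphi)} .
$$

For perfect fluids we can say more. By Eq. (1), $S_n$ is then itself a perfect fluid. Call its velocity $v_n$ and its rest-frame pressure $\Pi_n$. We assume that the flow is *cold*: $v_n$ is bounded and $v_n-u\to0$ in measure on the region occupied by matter. We also assume *bounded compression*: $\Pi_n$ is continuous and, where $\Pi_n\ne0$, both $\Pi_n$ and $v_n$ are $C^1$ with $|\partial_\mu v_n^\mu|+|v_n^\mu\partial_\mu\Pi_n|\le C$.

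Then $J_n=\Pi_nv_n$ is a marker. To check that no surface term arises, replace $\Pi_n$ by a smooth function of $\Pi_n$ that vanishes near zero and has slope at most one, and then remove this truncation. For this marker $\chi_n-P_n$, $m_n$ and $\pi_n$ all tend to zero in $L^2$. Equation (5) becomes $\sigma(P)^2\le0$. Thus *the effective pressure converges strongly: all the phases present at a macroscopic point have the same effective pressure.* This has two consequences.

(i) If vacuum is one of the phases, then $\langle P\rangle=0$ and Eq. (7) holds. Indeed, strong convergence gives $0=\langle\mathbf 1_{\rm vac}P\rangle=\langle\mathbf 1_{\rm vac}\rangle\langle P\rangle$. No assumption on the motion of the voids is needed.

(ii) Suppose that the states of the fluid form a compact one-parameter family along which $\Pi$ is continuous and strictly monotonic. Then the state itself converges in measure. Every continuous function of the state commutes with averaging, so the naïve macroscopic equations are exact. In $f(\mathcal R)$ gravity this applies to microscopic dust whenever $f''$ has a fixed non-zero sign, since $d\Pi/d\Phi=-\rho f''/2F^3$.

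The two competing averaging prescriptions are therefore two cases of a single rule. The dependence of averaged pressure on small-scale clustering has also been studied in two-phase models of the Chaplygin gas [15].

We next consider isolated bodies, now allowing unbounded densities, arbitrary shear and relativistic relative motion. Take spacetime to be $[0,t_1]\times\mathbb T^3$. Let $S_n$ be a finite sum of pieces $S_I$, each of spatial diameter at most $d_n$, and a remainder that tends to zero in $L^1$. All the supports are closed and disjoint, so each piece is separately conserved. Define

$$
\mathfrak S_I^{\mu\nu}=\sqrt{-g_n}\,S_I^{\mu\nu},\qquad K_I^\mu(t)=\int\mathfrak S_I^{\mu0}\,d^3x .
$$

We assume that $K_I$ is future causal for $g$ at some point of the body, and that there are constants $M_I>0$ with

$$
K_I^0\ge M_I,\qquad \int|\mathfrak S_I|\,d^3x\le CM_I,\qquad \sum_IM_I\le C . \tag{8}
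$$

Only the total energy of a body need be positive. Let $q_I(t)$ be the supremum over the body of $|\Gamma(g_n)-\Gamma(g)|$, and suppose that

$$
\gamma_n\equiv d_n+\sum_IM_I\int q_I\,dt\to0 . \tag{9}
$$

This requires the microscopic gravitational field to be small only in a mass-weighted time average.

Our second result is that *under conditions (3), (8) and (9), the metric $g$ solves the Einstein–Vlasov system with cosmological constant $\Lambda$.* That is, there is a non-negative measure $\mathcal N$ on future causal momenta over spacetime with

$$
\sqrt{-g}\,\langle S^{\mu\nu}\rangle\,d^4x=\int_p\frac{p^\mu p^\nu}{p^0}\,d\mathcal N,\qquad
\int\frac{p^\mu\partial_\mu\psi-\Gamma^\mu_{\nu\rho}p^\nu p^\rho\,\partial\psi/\partial p^\mu}{p^0}\,d\mathcal N=0 \tag{10}
$$

for every test function $\psi(t,\mathbf x,p)$ supported in $0<t<t_1$.

We use Papapetrou's moment method [16], keeping track of the errors so that they can be summed over the bodies. For the related geodesic theorem for a single body obeying an energy condition, see [17]. Dropping the label $I$, define

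$$
z^j=\frac1{K^0}\int x^j\mathfrak S^{00}d^3x,\quad \Sigma^{\mu\nu}=\int\mathfrak S^{\mu\nu}d^3x,\quad D^{j\mu}=\int(x^j-z^j)\mathfrak S^{0\mu}d^3x,
$$

and set $D^{0\mu}=0$. By Eq. (8), $\mathbf z$ lies within $O(d_n)$ of the body, so $D=O(Md_n)$. Also $D^{j0}=0$ by the definition of $\mathbf z$.

The conservation law is $\partial_\nu\mathfrak S^{\mu\nu}=-\Gamma^\mu_{\nu\rho}(g_n)\mathfrak S^{\nu\rho}$. We integrate it against $1$ and against $x^j-z^j$. Writing $\Gamma$ for $\Gamma(g)$ at $(t,\mathbf z)$, and $\simeq$ for equality up to $O(M(d_n+q))$, we obtain

$$
\dot K^\mu\simeq-\Gamma^\mu_{\nu\rho}\Sigma^{\nu\rho},\qquad \dot D^{j\mu}\simeq\Sigma^{j\mu}-\dot z^jK^\mu .
$$

The $\mu=0$ component of the second equation gives $\dot z^j=K^j/K^0+O(d_n+q)$. Since $\Sigma^{0\mu}=K^\mu$, it follows that

$$
\Sigma^{\nu\mu}\simeq K^\nu K^\mu/K^0+\dot D^{\nu\mu}. \tag{11}
$$

This is a dynamical von Laue condition. The internal stresses, including $U$, survive only in the time derivative of a small quantity.

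We absorb that derivative by defining $Mp^\mu=K^\mu+\Gamma^\mu_{\nu\rho}D^{\nu\rho}$. Because $\Gamma(g)$ is Lipschitz, $\dot\Gamma D\simeq0$, and so

$$
\dot z^j=\frac{p^j}{p^0}+O(d_n+q),\qquad \dot p^\mu=-\Gamma^\mu_{\nu\rho}\frac{p^\nu p^\rho}{p^0}+O(d_n+q). \tag{12}
$$

Let $\mathcal N_n=\sum_IM_I\,\delta_{(\mathbf z_I(t),p_I(t))}\,dt$. For large $n$ these measures have bounded mass and lie in a fixed compact set with $p^0\ge1/2$. A subsequence therefore has a limit $\mathcal N$. It is supported on causal momenta, since $p=K/M+O(d_n)$.

Summing $M_I\int\frac{d}{dt}\psi(t,\mathbf z_I,p_I)\,dt=0$ over $I$ and using Eq. (12) shows that $\mathcal N_n$ obeys the second of Eqs. (10) up to $O(\gamma_n)$. Next, test $\sum_I\mathfrak S_I$ against a smooth function, evaluate that function at $\mathbf z_I$, and use Eq. (11), integrating $\dot D$ by parts. This gives the first of Eqs. (10) for $\sum_I\mathfrak S_I$ and $\mathcal N_n$, again up to $O(\gamma_n)$. Letting $n\to\infty$ completes the proof.

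No matter equation was used. A strongly gravitating body may therefore be cut out and its world tube filled with any other metric, with $S_n$ redefined by Eq. (1). The result applies whenever some such filling satisfies (3), (8) and (9).

It remains to show that these limits occur and that the hypotheses matter. We do so with exact solutions containing exact vacuum. Take $g=-dt^2+a^2d\mathbf x^2$ on $[0,t_1]\times\mathbb T^3$, with $H=\dot a/a$, and define its effective density and pressure by

$$
\kappa\mathcal E=3H^2-\Lambda,\qquad \kappa(\mathcal E+3\mathcal P)=2\Lambda-6\ddot a/a . \tag{13}
$$

Put $\epsilon=1/n$ and $\mathbf y=\mathbf x/\epsilon$. Let $A(t,\mathbf y)$ and $B(t,\mathbf y)$ be smooth, with unit period in $\mathbf y$. Choose finitely many disjoint compact sets inside a period cell, which will be the voids. Near each of them we require

$$
A=c_1(t)-\frac{\mathcal Er^2}{6}-\frac{M}{4\pi a^3r},\qquad B=c_2(t)-\frac{\mathcal Pr^2}{4}. \tag{14}
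$$

Here $r$ is the distance in $\mathbf y$ from a chosen centre, and $M$ is a constant, which is zero if the centre lies in the void.

Our third result is that *there are smooth metrics $g_n\to g$ in $C^1$ whose source vanishes exactly in the voids and has, in the comoving orthonormal frame,*

$$
E=\mathcal E+\Delta A+O(\epsilon),\quad m=O(\epsilon),\quad S_{ij}=(\mathcal P+\Delta B)\delta_{ij}-\partial_i\partial_jB+O(\epsilon), \tag{15}
$$

where the derivatives are taken with respect to $\mathbf y$.

To see this, start from

$$
ds^2=-(1+2\epsilon^2N)dt^2+a^2(1-2\epsilon^2\Psi)d\mathbf x^2, \tag{16}
$$

with $\Psi=\kappa a^2A/2$ and $N=\Psi+\kappa a^2B$. Only terms with two $\mathbf y$ derivatives change the Einstein tensor at order unity. They add $2a^{-2}\Delta\Psi$ to $\kappa E$ and $a^{-2}(\delta_{ij}\Delta-\partial_i\partial_j)(N-\Psi)$ to $\kappa S_{ij}$. This gives Eq. (15), but so far the voids are empty only up to $O(\epsilon)$.

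Now take the Schwarzschild–de Sitter metric of mass $\epsilon^3M$, with static time $T$ and areal radius $|\mathbf X|+G\epsilon^3M-\Lambda|\mathbf X|^3/12$. For $|\mathbf X|$ of order $\epsilon$ it reads

$$
-\Big(1-\frac{2G\epsilon^3M}{|\mathbf X|}-\frac{\Lambda|\mathbf X|^2}{3}\Big)dT^2+\Big(1+\frac{2G\epsilon^3M}{|\mathbf X|}-\frac{\Lambda|\mathbf X|^2}{6}\Big)d\mathbf X^2+O(\epsilon^4).
$$

Measure $\mathbf x$ from the centre of the void. Let $N_0$ and $\Psi_0$ be the values of $N$ and $\Psi$ for $A=c_1$, $B=c_2$, and substitute

$$
T=t+\epsilon^2\!\int\! N_0\,dt+\tfrac12a\dot a|\mathbf x|^2,\qquad \mathbf X=a\big(1-\epsilon^2\Psi_0+\tfrac14\dot a^2|\mathbf x|^2\big)\mathbf x .
$$

The terms in $(\mathbf x\cdot d\mathbf x)\,dt$ and $(\mathbf x\cdot d\mathbf x)^2$ cancel through order $\epsilon^2$. To this order the remaining components are

$$
-g_{tt}=1+2\epsilon^2N_0+\Big(\frac{\ddot a}{a}-\frac\Lambda3\Big)a^2|\mathbf x|^2-\frac{2G\epsilon^3M}{a|\mathbf x|},
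$$

$$
\frac{g_{ij}}{a^2}=\Big[1-2\epsilon^2\Psi_0+\Big(\frac{H^2}{2}-\frac\Lambda6\Big)a^2|\mathbf x|^2+\frac{2G\epsilon^3M}{a|\mathbf x|}\Big]\delta_{ij}.
$$

By Eqs. (13) and (14), these agree with Eq. (16). The exact vacuum metric thus differs from (16) by $\epsilon^3$ times a smooth function of $(t,\mathbf y,\epsilon)$. We multiply this difference by a fixed cut-off in $\mathbf y$, equal to one near the void, and add it to (16). The void is now exactly empty, and the curvature has changed only by $O(\epsilon)$. This proves the claim.

These metrics give exact $f(\mathcal R)$ solutions. We determine $\Phi$ from

$$
\Phi/f'(\Phi)=R(g_n)=4\Lambda+\kappa(E-3P), \tag{17}
$$

and set $\bar g=g_n/F$ and $\mathcal T^\mu{}_\nu=F^2(S^\mu{}_\nu+U\delta^\mu{}_\nu)$. Taking the trace recovers $\kappa\mathcal T=F\Phi-2f$. Hence Eqs. (1) and (2) hold, and $\mathcal T^\mu{}_\nu$ is conserved and vanishes in the voids. For small $E-3P$ the inversion is possible for every smooth $f$ with $f'>0$ and $f'\ne\Phi f''$ in vacuum.

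Our first example shows that *the coefficient of $\sigma(\pi)$ in Eq. (6) cannot be reduced, for any such $f$ and any $0<\varphi<1$.* It is a relativistic version of Hashin's assemblage of hollow spheres [18]. Fill almost all of the period cell with finitely many disjoint balls. Place a concentric void in each, occupying the same proportion of every ball, so that the total void fraction is $\varphi$.

Choose a smooth $b\ge0$ that is radial with mean one in each ball, vanishes near the voids, and equals one near the surfaces of the balls and outside them. The regular radial solution of $\Delta w=1-b$ is constant near each surface, so it can be normalized to extend by zero. Then $A=-\mathcal Ew$ and $B=-\frac32\mathcal Pw$ satisfy Eq. (14), and at leading order

$$
E=\mathcal Eb,\qquad P=\mathcal Pb,\qquad \sigma(\pi)^2=\tfrac23\langle(\Delta B)^2\rangle=\tfrac32\mathcal P^2(\langle b^2\rangle-1).
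$$

The expression for $\sigma(\pi)$ follows by integration by parts over the cell. As the packing is refined and the transition layers are thinned, we can keep $b\le2/(1-\varphi)$ while $\langle b^2\rangle\to1/(1-\varphi)$. The voids comove, so $j=0$, and the right side of Eq. (6) tends to $|\mathcal P|$, which is the left side. Equation (17) is solvable provided that $|\mathcal E-3\mathcal P|/(1-\varphi)$ is small enough.

The same construction realizes the limit of isolated bodies, in the manner of Einstein and Straus [19]. Take $\mathcal P=0$, so that $a^3\mathcal E$ is constant. In each ball let $b$ consist of a central lump, an empty shell, and a thin outer layer rising to one. In the shell $A$ has the form (14), with $M=a^3\mathcal E\int_{\rm lump}b\,d^3y$. We refine the packing and thin the outer layers, taking $n$ large enough at each stage. The matter outside the lumps then tends to zero in $L^1$, and conditions (3), (8) and (9) hold. Whenever Eq. (17) is solvable, the limit is exactly the flat $\Lambda$CDM universe.

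Our last example shows that *arbitrarily dilute ordinary matter can distinguish a Palatini theory from GR.* Take $f=\Phi+\alpha\Phi^2$ with $\alpha>0$, for which $\Lambda=0$. Put $\lambda=1/(8\kappa\alpha)$ and $s=2\alpha\Phi/(1+2\alpha\Phi)$. Equation (17) becomes $s=(E-3P)/4\lambda$ and is solvable for all $s<1$. Moreover $F=1/(1-s)$ and $U=\lambda s^2$. For a diagonal source the matter pressures and density obey

$$
p_i=F^2(S_{ii}+\lambda s^2),\qquad \rho-\sum_ip_i=4\lambda F^2s(1-s). \tag{18}
$$

Choose the expansion law with $\mathcal P=-\mathcal E/40$, on a time interval where $0<\mathcal E<\lambda/4$, and set $L=2\lambda/\mathcal E$. Let $\beta$ be a smooth even function supported in $[-1,1]$, with $0\le\beta\le1$, $\int\beta=1$ and $\int\beta^2=9/10$. Define even functions of unit period by

$$
w_1''(y)=1-L\beta(Ly),\qquad w_2''(y)=1-\tfrac{10}{9}L\beta(Ly)^2\qquad(|y|\le\tfrac12),
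$$

and take $A=-\frac13\mathcal E\sum_lw_1(y_l)$ and $B=-\frac12\mathcal P\sum_lw_2(y_l)$.

This describes a cubic foam of thin walls. Equation (14) holds, with $M=0$, in a cube centred at $(\frac12,\frac12,\frac12)$. That cube can be chosen so that the matter fills less than a fraction $4\max\mathcal E/\lambda$ of space.

Write $\beta_l$ for the periodic extension of $\beta(Ly_l)$. At leading order Eq. (15) gives a diagonal source with

$$
E=\frac{2\lambda}{3}\sum_l\beta_l,\qquad S_{ii}=-\frac{\lambda}{36}\sum_{l\ne i}\beta_l^2,\qquad s=\frac16\sum_l\beta_l+\frac1{72}\sum_l\beta_l^2 .
$$

Thus $0\le s\le13/24$ and $\lambda s^2\ge|S_{ii}|$. By Eq. (18), the matter satisfies $p_i\ge0$ and $\rho\ge\sum_ip_i$, up to errors $O(\epsilon)$.

In GR with the same vacuum, any matter obeying these conditions has $\langle P\rangle\ge0$. Here instead $\langle P\rangle=-\langle E\rangle/40$, and the ratio stays fixed as the filling fraction tends to zero. The walls transmit the Palatini tension across the universe, which isolated particles cannot do.

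In summary, the macroscopic agreement found in [2] has two independent sources. Isolated bodies give the Einstein–Vlasov system whatever their internal stresses. Cold fluids give GR with dust as soon as they contain some vacuum, whatever their connectivity. Matter that is connected and also supports shear can depart from GR, even when dilute, and Eq. (6) bounds the resulting pressure with an optimal coefficient.

One should keep the scope of these statements in mind. The first two results identify the limit of any sequence satisfying (3) and the stated bounds. They do not prove that given initial data produce such a sequence. The examples have conserved sources with prescribed stresses, and we have not supplied them with a constitutive law or studied their stability. The analysis is classical and leaves the atomic constraints of [2, 3] untouched.

Finally, the proofs of Eqs. (5), (6) and (10) use only an Einstein equation whose source vanishes in vacuum. They therefore apply equally to other theories that modify the source algebraically, such as $R+F(T)$ gravity. They do not extend to metric $f(R)$ theories, in which a propagating scalar carries stress through the voids.

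**References**

[1] Flanagan É É 2004 *Phys. Rev. Lett.* **92** 071101

[2] Li B, Mota D F and Shaw D J 2008 Indistinguishable macroscopic behaviour of Palatini gravities and general relativity, arXiv:0801.0603

[3] Li B, Mota D F and Shaw D J 2008 Microscopic and macroscopic behaviors of Palatini modified gravity theories, arXiv:0805.3428

[4] Enqvist K, Koivisto T and Nyrhinen H J 2013 Binary systems in Palatini-$f(R)$ gravity, arXiv:1308.0988

[5] Toniato J D, Rodrigues D C and Wojnar A 2019 Palatini $f(R)$ gravity in the solar system, arXiv:1912.12234

[6] Avelino P P 2012 Eddington-inspired Born-Infeld gravity: nuclear physics constraints and the validity of the continuous fluid approximation, arXiv:1207.4730

[7] Avelino P P 2024 Particles and their fluids in nontrivial matter extensions to general relativity, arXiv:2406.04335

[8] Pinto S R and Avelino P P 2026 Cosmological averaging in nonminimally coupled gravity, arXiv:2602.15448

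[9] Afonso V I, Olmo G J and Rubiera-Garcia D 2018 Mapping Ricci-based theories of gravity into general relativity, arXiv:1801.10406

[10] Green S R and Wald R M 2011 *Phys. Rev. D* **83** 084020

[11] Geroch R and Traschen J 1987 *Phys. Rev. D* **36** 1017

[12] Murat F 1978 *Ann. Scuola Norm. Sup. Pisa* **5** 489; Tartar L 1979 in *Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV* (Pitman) p 136

[13] Hashin Z and Shtrikman S 1963 *J. Mech. Phys. Solids* **11** 127

[14] Ponte Castañeda P 1991 *J. Mech. Phys. Solids* **39** 45

[15] Avelino P P, Bolejko K and Lewis G F 2014 Nonlinear Chaplygin gas cosmologies, arXiv:1403.1718

[16] Papapetrou A 1951 *Proc. R. Soc. A* **209** 248

[17] Ehlers J and Geroch R 2004 *Ann. Phys.* **309** 232

[18] Hashin Z 1962 *J. Appl. Mech.* **29** 143

[19] Einstein A and Straus E G 1945 *Rev. Mod. Phys.* **17** 120
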